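\documentclass[a4paper,12pt,twoside,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\norm}{\mathrm{N}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coroll}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}

\title{Power integral bases in extensions of number fields and function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A number field is monogenic if its ring of integers has the form $\Z[\theta]$. It is an open question whether every number field is contained in a monogenic one.

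We prove that the ring of integers of any number field is contained in an order $\Z[\theta]$, whose index in the maximal order can be chosen prime to any given integer. In particular, finitely many algebraic integers are always polynomials, with coefficients in $\Z$, in a single algebraic integer. Assuming the $abc$ conjecture we show that $\Z[\theta]$ can be chosen maximal, so that the question has a positive answer. For separable extensions of $\F_q(T)$ we obtain the positive answer without any hypothesis.

\section*{Introduction}

Let $K$ be a number field and let $\oo_K$ be its ring of integers. The field $K$ is called \emph{monogenic} if
\[\oo_K=\Z[\theta]\]
for some $\theta$; the powers of $\theta$ then give a \emph{power integral basis}. Dedekind \cite{Dedekind} found a cubic field which is not monogenic, and the number of generators needed for the ring $\oo_K$ can be arbitrarily large (see \cite{Pleasants}). One may hope to remove this defect by enlarging the field:
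\begin{quote}
Is there always a finite extension $L/K$ such that $L$ is monogenic?
\end{quote}
The question was posed in 2016 in \cite{Question}, and it is listed as unsolved in \cite{UQ}. The answer is positive for abelian fields, by the Kronecker--Weber theorem. We know of no earlier result valid for every $K$, even a conditional one, and even for the weaker problem of embedding $\oo_K$ in an order $\Z[\theta]$ which need not be maximal.

In this paper we solve the weaker problem, with an order which is maximal at any given finite set of primes (Theorem \ref{orders}). We then reduce the original question to the existence of a single squarefree value of a polynomial in one variable, and in this way we deduce a positive answer from the $abc$ conjecture (Theorem \ref{numberfields}). We have not been able to remove this hypothesis, so for maximal orders of number fields our solution is conditional. When $\Z$ is replaced by $\F_q[T]$ it is unconditional (Theorem \ref{functionfields}).

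The idea is that $\oo_K[x]$ becomes generated by one element over $\Z[x]$ after inverting a primitive polynomial $B$. We choose $\theta$ so that $B(\theta)$ is a unit and that generator specializes to an element of $\Z[\theta]$. The proof uses classical results of Hensel \cite{Hensel} and Skolem \cite{Skolem}, a theorem of Granville \cite{Granville}, and the device, taken from Poonen's papers \cite{PoonenSquarefree} and \cite{PoonenBertini}, of changing a polynomial by $p$-th powers without changing its derivative.

The closest earlier theorem that we know is due to Frei \cite{Frei}: every number field has a finite extension whose ring of integers is generated by its units. Large families of monogenic fields are obtained in \cite{BSW} and \cite{Kedlaya} from polynomials with squarefree discriminant, but these fields have no subfields other than $\Q$ and themselves. For further results on power integral bases see \cite{ABHS}, \cite{EvertseGyory} and \cite{Gyory}.

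\section{Preliminary results}

Throughout the paper $R$ is either $\Z$ or $\F_q[T]$, $k$ is its field of fractions, $K/k$ is a separable extension of degree $m$ and $\oo_K$ is the integral closure of $R$ in $K$. The letter $\pi$ denotes a prime of $R$, and $|\pi|$ is the cardinality of $R/\pi R$. A polynomial over $R$ is \emph{primitive} if no $\pi$ divides it. We write $g'$ for the derivative of $g$ with respect to $x$.

Fix a basis $\omega_1,\dots,\omega_m$ of $\oo_K$ over $R$. If $R_1$ is a commutative $R$-algebra and $\beta\in\oo_K\otimes_RR_1$, let $I(\beta)\in R_1$ be the determinant of the coordinates of $1,\beta,\dots,\beta^{m-1}$ in this basis. Cramer's rule gives
\begin{equation}\label{cramer}
I(\beta)\,(\oo_K\otimes_RR_1)\subseteq R_1[\beta].
\end{equation}

The first three lemmas are essentially known. We include proofs, since we need them for both choices of $R$. The first one rests on Hensel's theorem \cite{Hensel} that the index form is primitive.

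\begin{lemma}\label{hensel}
There exists $\beta\in\oo_K[x]$ such that $I(\beta)\in R[x]$ is primitive.
\end{lemma}

\begin{proof}
Let $\mathcal I=I(X_1\omega_1+\dots+X_m\omega_m)\in R[X_1,\dots,X_m]$. Fix $\pi$ and let $\bar\kappa$ be an algebraic closure of $R/\pi R$. Since finite fields are perfect,
\[\oo_K\otimes_R\bar\kappa\cong\prod_i\bar\kappa[y]/(y^{e_i})\]
for some integers $e_i\geq1$. If the $c_i\in\bar\kappa$ are distinct, the element $(y+c_i)_i$ generates this algebra, by the Chinese remainder theorem. So $\mathcal I$ has a nonzero value in $\bar\kappa$, and $\pi$ does not divide $\mathcal I$.

Take $e>\deg\mathcal I$. The substitution $X_i=x^{e^i}$ sends different monomials of $\mathcal I$ to different powers of $x$. Hence for $\beta=\sum_i\omega_ix^{e^i}$ the polynomials $I(\beta)$ and $\mathcal I$ have the same nonzero coefficients.
\end{proof}

The next lemma is a form of the theorem that a primitive polynomial takes a unit value at some algebraic integer (see \cite{Skolem} and \cite{Dade}). The argument with Picard groups is the one used in \cite{MoretBailly}.

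\begin{lemma}\label{skolem}
If $B\in R[x]$ is primitive, there exists a monic $A\in R[x]$ of positive degree such that $(A,B)=R[x]$.
\end{lemma}

\begin{proof}
Let $b=\deg B$ and let $Z\subseteq\PP^1_R$ be defined by the form $Y^{b+1}B(X/Y)$. This form is primitive, so $Z$ is the spectrum of a finite flat $R$-algebra $S$.

The group $\pic(S)=\pic(S_{\mathrm{red}})$ is finite. Indeed $S_{\mathrm{red}}$ has finite index in its normalization $\tilde S$, which is a finite product of rings of integers of global fields. If $\mathfrak f$ is the conductor, the Mayer--Vietoris sequence (Chapter IX, \S5 of \cite{Bass}) gives an exact sequence
\[(\tilde S/\mathfrak f)^*\to\pic(S_{\mathrm{red}})\to\pic(\tilde S),\]
whose outer terms are finite.

Thus there is an $n>b$ for which $\oo(n)|_Z$ has a nowhere vanishing section. Since $H^1(\PP^1_R,\oo(n-b-1))=0$, this section is the restriction of a form $\tilde A\in R[X,Y]$ of degree $n$. As $\tilde A$ does not vanish anywhere on $Y=0$, its coefficient of $X^n$ is a unit, which we can take to be $1$. Then $A=\tilde A(x,1)$ is monic, and no maximal ideal of $R[x]$ contains both $A$ and $B$.
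\end{proof}

We will test maximality with the following criterion (compare \cite{Uchida}).

\begin{lemma}\label{regular}
Let $\theta$ be a root of a monic polynomial $g\in\oo_K[x]$ and let $L=K(\theta)$. If $g\notin\m^2$ for every maximal ideal $\m$ of $\oo_K[x]$, then $\oo_K[\theta]$ is the integral closure $\oo_L$ of $R$ in $L$.
\end{lemma}

\begin{proof}
The ring $\oo_K[x]$ is regular of dimension $2$. By the hypothesis $\oo_K[x]/(g)$ is regular of dimension $1$, so it is a finite product of Dedekind domains. Its quotient $\oo_K[\theta]$ is a domain containing $\oo_K$, and therefore it is one of the factors. In particular it is integrally closed.
\end{proof}

We say that a polynomial in $\Z[t]$ has \emph{no fixed prime divisor} if no prime divides all of its values at the integers.

\begin{teo}[Granville]\label{granville}
Assume the $abc$ conjecture. If $F\in\Z[t]$ has no multiple roots and no fixed prime divisor, then $F(t)$ is squarefree for infinitely many $t\in\Z$.
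\end{teo}

\begin{proof}
See Theorem 1 of \cite{Granville}, where it is shown that such integers have positive density.
\end{proof}

A monic polynomial $g\in\oo_K[x]$ will be called \emph{separable at $\pi$} if $\disc(g)$ is prime to $\pi$. Let $\bar\kappa$ be an algebraic closure of $\kappa=R/\pi R$. There are at most $m$ homomorphisms of $R$-algebras $\sigma:\oo_K\to\bar\kappa$, and $g$ is separable at $\pi$ exactly when none of the polynomials $g^\sigma\in\bar\kappa[x]$ has a multiple root.

The last lemma of this section is proved by a sieve modelled on that of \cite{PoonenBertini}. It is important for us that the bound on the degree does not depend on $\pi$.

\begin{lemma}\label{local}
Let $G\in\oo_K[x]$ be monic of degree $n$ and let $B\in R[x]$ be primitive of degree $b$. Suppose that $(G,B)=\oo_K[x]$, that $x^j-x$ divides $B$ for $2\leq j\leq4m$, and that
\[M=n-b\geq\max(b,14m^2).\]
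Then for every $\pi$ there exists $h\in R[x]$ of degree less than $M$ such that $G+hB$ is separable at $\pi$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic of $\kappa$ and let $Q=|\pi|$. We keep the name $B$ for the reduction of $B$, and we let $h$ vary in the space $H$ of the polynomials in $\kappa[x]$ of degree less than $M$. A root $\xi\in\bar\kappa$ of $G^\sigma+hB$ is never a root of $B$, since $(G,B)=\oo_K[x]$. Hence its degree $d$ over $\kappa$ satisfies $Q^d>4m$. We bound the proportion of the $h\in H$ for which some $G^\sigma+hB$ has a multiple root $\xi$, distinguishing two cases.

\begin{enumerate}
\item[(a)] Let $d\leq M/2$. The map $h\mapsto(h(\xi),h'(\xi))$ from $H$ to $\kappa(\xi)^2$ is linear and surjective. For given $\sigma$ and $\xi$, the condition that $\xi$ be a multiple root determines both $h(\xi)$ and $h'(\xi)$, so it holds for a proportion at most $Q^{-2d}$. There are at most $Q^d$ elements $\xi$ of degree $d$. The total proportion in this case is therefore at most
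\[m\sum_{d:\ Q^d>4m}Q^{-d}<\frac12.\]

\item[(b)] Let $d>M/2$. A multiple root of $G^\sigma+hB$ is a root of
\[W_{\sigma,h}=(G^\sigma+hB)'B-(G^\sigma+hB)B'=(G^\sigma)'B-G^\sigma B'+h'B^2.\]
This polynomial depends only on the coset of $h$ modulo the subspace $H_0=\{h\in H:h'=0\}$. We have
\[\#H_0=Q^{\lceil M/p\rceil}\geq p\lceil M/p\rceil\geq M,\qquad \#(H/H_0)\geq2^{\lfloor M/2\rfloor}\geq M.\]
For each $\sigma$ there is at most one coset on which $W_{\sigma,h}=0$. These cosets account for a proportion at most $m/M$.

Fix any other coset. The group $\mathrm{Gal}(\bar\kappa/\kappa)$ permutes the $\sigma$, so $\prod_\sigma W_{\sigma,h}$ is a nonzero element of $\kappa[x]$. Its degree is less than $m(n+b)\leq3mM$, so it has fewer than $6m$ monic irreducible factors of degree greater than $M/2$. Choose one root of each of them. After a Galois conjugation, which may change $\sigma$, we can suppose that $\xi$ is one of the chosen roots. This leaves fewer than $6m^2$ pairs $(\sigma,\xi)$.

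Each pair determines $h(\xi)$. The elements of $H_0$ are $p$-th powers of degree less than $M<pd$, so $0$ is the only one which vanishes at $\xi$. Thus each pair excludes at most one element of the coset. The total proportion in this case is at most $m/M+6m^2/M\leq1/2$.
\end{enumerate}
The two proportions add up to less than $1$, and any remaining $h$ can be lifted to $R[x]$.
\end{proof}

\section{Some general results}

The following proposition is the source of all our power bases.

\begin{prop}\label{main}
Let $\beta\in\oo_K[x]$ and $A,B\in R[x]$. Suppose that $I(\beta)$ divides $B$, that $(A,B)=R[x]$ and that
\[g=A+B\beta\]
is monic. Then $(g,B)=\oo_K[x]$ and the natural map $R[x]\to\oo_K[x]/(g)$ is surjective.
\end{prop}

\begin{proof}
The ideal $(g,B)$ contains $A$ and $B$, which gives the first assertion. Let $S=\oo_K[x]/(g)$ and let $S_0$ be the image of $R[x]$ in $S$. The image of $B$ belongs to $S_0$ and is a unit of $S$. Since $g$ is monic, $S$ is finite over $R$, hence integral over $S_0$. It follows that $B$ is already a unit of $S_0$. In $S$ we then have
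\[\beta=-AB^{-1}\in S_0.\]
By (\ref{cramer}), applied with $R_1=R[x]$, we get $BS\subseteq S_0[\beta]=S_0$. But $BS=S$, so $S_0=S$.
\end{proof}

\textbf{Example.} Dedekind's field is $K=\Q(\alpha)$, where $\alpha^3=\alpha^2+2\alpha+8$. It has the integral basis $1,\alpha,\gamma$, where
\[\alpha\gamma=4,\qquad\alpha^2=2+\alpha+2\gamma,\qquad\gamma^2=-2+2\alpha-\gamma.\]
For $\beta=\alpha x+\gamma$ we find
\[I(\beta)=2x^3-x^2-x-2=(2x-3)(x^2+x+1)+1.\]
So Proposition \ref{main} shows that $\oo_K\subseteq\Z[\theta]$ for every root $\theta$ of
\[(x^2+x+1)^3+(2x^3-x^2-x-2)(\alpha x+\gamma).\]

\vspace{10pt}

To control the index of $R[\theta]$ we will let $g$ vary in a pencil.

\begin{defn}
Let $G\in\oo_K[x]$ be monic and let $B\in R[x]$ be nonzero, with $\deg B<\deg G$. Put $g_t=G+tB$. The pair $(G,B)$ is \emph{admissible} if it has the following properties:
\begin{enumerate}
\item The polynomials $G$ and $B$ generate the unit ideal of $\oo_K[x]$.
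\item For every $t\in R$, the map $R[x]\to\oo_K[x]/(g_t)$ is surjective.
\item For every $\pi$ there exists $t\in R$ such that $g_t$ is separable at $\pi$.
\end{enumerate}
\end{defn}

The separability of $g_t$ at $\pi$ depends only on $t$ modulo $\pi$. So the third property can be achieved with the same $t$ for any finite set of primes. To a pair $(G,B)$ we attach the polynomial
\[W=G'B-GB',\]
which is equal to $g_t'B-g_tB'$ for every $t$.

\begin{prop}\label{existence}
For every $K$ there exists an admissible pair.
\end{prop}

\begin{proof}
Take $\beta$ as in Lemma \ref{hensel} and set
\[B=x^\varepsilon I(\beta)\prod_{j=2}^{4m}(x^j-x),\]
where $\varepsilon\in\{0,1\}$ is such that $b=\deg B$ is not divisible by the characteristic of $R$. By Gauss's lemma $B$ is primitive. Let $A$ be a power of the polynomial given by Lemma \ref{skolem}, whose degree $n$ is so large that
\[M=n-b>\max(\deg\beta,\,b,\,14m^2).\]
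If $R$ has positive characteristic, we also take $n$ divisible by the characteristic. In both cases $M\neq0$ in $R$.

The polynomial $G_0=A+B\beta$ is monic of degree $n$. For every $h\in R[x]$ of degree less than $M$, Proposition \ref{main} applies to
\[G_0+hB=(A+hB)+B\beta.\]
Hence the pair $(G_0+hB,B)$ has the first two properties, and it remains to choose $h$.

Let $c$ be the leading coefficient of $B$. Let $\Sigma$ be the finite set of the primes $\pi$ which divide $Mc$ or satisfy $|\pi|\leq m(n+b)$. By Lemma \ref{local} and the Chinese remainder theorem there is an $h$ of degree less than $M$ such that $G=G_0+hB$ is separable at every $\pi\in\Sigma$. For these primes the third property holds with $t=0$.

Now let $\pi\notin\Sigma$. The polynomial $W$ has degree $n+b-1$ and leading coefficient $Mc$, so no $W^\sigma$ is zero. A multiple root $\xi$ of $g_t^\sigma$ is a root of $W^\sigma$ and is not a root of $B$. It determines $t$ modulo $\pi$, namely as $-G^\sigma(\xi)/B(\xi)$. So at most $m(n+b-1)<|\pi|$ residue classes of $t$ are excluded, and the third property holds for $\pi$ too.
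\end{proof}

We can already embed $\oo_K$ in a ring with a power basis.

\begin{teo}\label{orders}
Let $N$ be a nonzero element of $R$. There exists an element $\theta$, integral over $R$, such that
\[\oo_K\subseteq R[\theta].\]
Moreover we can choose $\theta$ so that $L=k(\theta)$ is separable over $K$, and so that both the discriminant of $L/K$ and the index of $R[\theta]$ in $\oo_L$ are prime to $N$.
\end{teo}

\begin{proof}
We can suppose that $N$ is not a unit. Take an admissible pair and a $t\in R$ such that $g_t$ is separable at all the primes dividing $N$. Let $\theta$ be a root of $g_t$. By the second property $R[\theta]=\oo_K[\theta]$, and so $L=K(\theta)$.

The minimal polynomial of $\theta$ over $K$ divides $g_t$ in $\oo_K[x]$. Its discriminant therefore divides $\disc(g_t)$, and is nonzero and prime to $N$. The ideal generated by this discriminant is the product of the discriminant of $L/K$ and the square of the index ideal of $\oo_K[\theta]$ in $\oo_L$. This proves the remaining assertions.
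\end{proof}

In particular the primitive element theorem holds for algebraic integers, if the primitive element is allowed to lie in a larger field.

\begin{coroll}\label{primitive}
Every finite set of algebraic integers is contained in $\Z[\theta]$ for some algebraic integer $\theta$. The ring of all algebraic integers is the union of a chain
\[\Z[\theta_1]\subseteq\Z[\theta_2]\subseteq\cdots.\]
\end{coroll}

\begin{proof}
For the first assertion apply Theorem \ref{orders} to the field generated by the set. For the second, enumerate the algebraic integers as $\alpha_1,\alpha_2,\dots$, put $\theta_0=0$, and obtain $\theta_j$ by applying the theorem to $\Q(\theta_{j-1},\alpha_j)$.
\end{proof}

In view of Lemma \ref{regular}, the obstacles to the equality $R[\theta]=\oo_L$ are the maximal ideals $\m$ of $\oo_K[x]$ with $g_t\in\m^2$. Recall that every maximal ideal of $\oo_K[x]$ has finite residue field, and so lies above some $\pi$.

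\begin{lemma}\label{singular}
Let $(G,B)$ be admissible and let $\m$ be a maximal ideal of $\oo_K[x]$ lying above $\pi$.
\begin{enumerate}
\item[(a)] If $t\in R$ and $g_t\in\m^2$, then $W\in\m$, $B\notin\m$, and $g_t$ is not separable at $\pi$.
\item[(b)] If $\pi$ is unramified in $K$, then $\m^2\cap R=\pi^2R$.
\item[(c)] The polynomial $W$ is nonzero, and it belongs to at most $m\deg W$ maximal ideals lying above $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item[(a)] If $g_t\in\m^2$, then $g_t$ and $g_t'$ belong to $\m$. Hence so do $W$ and $\disc(g_t)$. Since $(g_t,B)=\oo_K[x]$, we have $B\notin\m$.
\item[(b)] Let $\p=\m\cap\oo_K$. The quotient of $\oo_K[x]_\m$ by $\pi$ is a localization of $(\oo_K/\p)[x]$, so it is regular of dimension $1$. Therefore $\pi\notin\m^2$, which gives the claim.
\item[(c)] Choose $t$ such that $g_t$ is separable at $\pi$, and let $\p$ be a prime of $\oo_K$ above $\pi$. Modulo $\p$ the polynomial $g_t$ is nonconstant and prime to $g_t'B$. So $W=g_t'B-g_tB'$ is not zero modulo $\p$, and it has at most $\deg W$ irreducible factors there. There are at most $m$ choices for $\p$.\qedhere
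\end{enumerate}
\end{proof}

\section{Monogenic extensions}

We now look for a value of $t$ for which there is no obstacle at all. We begin with number fields, so $R=\Z$. The next proposition does not depend on any conjecture.

\begin{prop}\label{reduction}
Let $(G,B)$ be admissible and let $N$ be a positive integer. There exist $t_0\in\Z$, a positive integer $N_1$ and a polynomial $F_1\in\Z[s]$, without multiple roots and without fixed prime divisors, with the following property. If $s\in\Z$, $F_1(s)$ is squarefree and $\theta$ is a root of $g_{t_0+N_1s}$, then $L=\Q(\theta)$ contains $K$, the discriminant of $L/K$ is prime to $N$, and
\[\oo_L=\Z[\theta].\]
\end{prop}

\begin{proof}
Regarding $t$ as a variable, let
\[\Delta(t)=\norm_{K/\Q}\bigl(\disc(G+tB)\bigr)\in\Z[t].\]
By the third property of admissible pairs $\Delta$ has no fixed prime divisor. Let $F$ be the product of the distinct irreducible factors of $\Delta$ in $\Z[t]$. It has no multiple roots and no fixed prime divisor. With $e=\deg F$ we put
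\[\Phi=B^eF(-G/B)\in\oo_K[x].\]

Let $V\in K[x]$ be the monic polynomial without multiple roots whose roots are those roots of $W$ which are not roots of $B$. If $V(\xi)=0$ and $\lambda=-G(\xi)/B(\xi)$, then $\xi$ is a multiple root of $G+\lambda B$. Hence $F(\lambda)=0$, so that $G+\lambda B$ divides $\Phi$, and $(x-\xi)^2$ divides $\Phi$. We have thus shown that in $K[x]$
\begin{equation}\label{divisibility}
V^2\mid\Phi,\qquad W\mid(VB)^j,
\end{equation}
where the second relation holds for large $j$ by the definition of $V$.

Let $N_1$ be a positive multiple of $N$ and of the discriminant of $K$, such that $V\in\oo_K[1/N_1][x]$ and (\ref{divisibility}) holds in this ring. Choose $t_0$ so that $g_{t_0}$ is separable at all the primes dividing $N_1$, and define
\[F_1(s)=F(t_0+N_1s).\]
This polynomial has no multiple roots. A prime dividing $N_1$ does not divide $\Delta(t_0)$, hence it does not divide $F_1(0)$. Modulo any other prime, $F_1$ and $F$ take the same values. So $F_1$ has no fixed prime divisor.

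Let $F_1(s)$ be squarefree and let $t=t_0+N_1s$. Suppose that $g_t\in\m^2$ for some maximal ideal $\m$, lying above the prime $p$. By Lemma \ref{singular} (a) we have $p\nmid N_1$, $W\in\m$ and $B\notin\m$. The relations (\ref{divisibility}) hold in the local ring $\oo_K[x]_\m$. The second one shows that $V$ lies in the maximal ideal of this ring, and then the first one shows that $\Phi\in\m^2$. On the other hand $-G\equiv tB\pmod{g_t}$, so
\[\Phi\equiv B^eF(t)\pmod{\m^2}.\]
Since $B$ is invertible modulo $\m^2$, it follows that $F(t)\in\m^2$. By Lemma \ref{singular} (b), $p^2$ divides $F(t)=F_1(s)$, which is a contradiction.

Lemma \ref{regular} and the second property of admissible pairs now give
\[\oo_{K(\theta)}=\oo_K[\theta]=\Z[\theta].\]
In particular $K(\theta)=L$. The discriminant of $L/K$ divides $\disc(g_t)$, which is prime to $N_1$.
\end{proof}

\begin{teo}\label{numberfields}
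Assume the $abc$ conjecture. For every number field $K$ and every positive integer $N$ there exists a monogenic number field $L\supseteq K$ such that $L/K$ is unramified at the primes dividing $N$.
\end{teo}

\begin{proof}
Combine Propositions \ref{existence} and \ref{reduction} with Theorem \ref{granville}.
\end{proof}

\begin{coroll}
Under the $abc$ conjecture, $\overline\Q$ is the union of an increasing sequence of monogenic number fields.
\end{coroll}

\begin{proof}
Repeat the proof of Corollary \ref{primitive}, with Theorem \ref{numberfields} in place of Theorem \ref{orders}.
\end{proof}

\textbf{Remark.} Only a very weak consequence of the $abc$ conjecture has been used. If some number field were contained in no monogenic field, Proposition \ref{reduction} would produce a polynomial without multiple roots and without fixed prime divisors which takes no squarefree value at all. Unconditional theorems on squarefree values require the irreducible factors to have small degree. Our construction gives no such bound for $F_1$, and this is the only reason why Theorem \ref{numberfields} is conditional.

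\vspace{10pt}

In the rest of the section $R=\F_q[T]$. Here we can also differentiate with respect to $T$. As in \cite{PoonenSquarefree}, this allows us to deal directly with the primes of large degree.

\begin{teo}\label{functionfields}
Let $K$ be a finite separable extension of $\F_q(T)$ and let $N\in\F_q[T]$ be nonzero. There exists a finite separable extension $L/K$, unramified at the primes dividing $N$, such that the integral closure of $\F_q[T]$ in $L$ is
\[\oo_L=\F_q[T][\theta]\]
for some $\theta$.
\end{teo}

\begin{proof}
Let $(G,B)$ be admissible and let $C=m\deg W$. The derivation $\partial=d/dT$ extends to $K$, and then to $K(x)$ with $\partial x=0$. Replacing $N$ by a nonconstant multiple, we can suppose that every prime which ramifies in $K$ divides $N$, that $\partial\omega_i\in\oo_K[1/N]$ for all $i$, and that
\begin{equation}\label{tail}
C\sum_{\pi\nmid N}|\pi|^{-2}<\frac12.
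\end{equation}
Replacing $G$ by a suitable $g_{t_0}$, which does not change $W$, we can also suppose that $G$ is separable at the primes dividing $N$. The same is then true of $g_{Ns}$ for every $s\in R$.

The ring $\Lambda=\oo_K[1/N][x,1/B]$ is stable under $\partial$. It contains $u=G/(NB)$, and
\[g_{Ns}=NB\,(u+s).\]
Since $W\neq0$, the algebra $K[x,1/B]/(W)$ has finite dimension over $k$. So the image of $-\partial u$ in it is algebraic over $k$. Clearing denominators, we obtain a nonzero polynomial $P\in R[X]$ such that
\begin{equation}\label{elimination}
P(-\partial u)\in W\Lambda.
\end{equation}

We say that a maximal ideal $\m$ of $\oo_K[x]$ \emph{excludes} $s\in R$ if $g_{Ns}\in\m^2$. Suppose that this happens, and let $\m$ lie above $\pi$. By Lemma \ref{singular} (a) we have $\pi\nmid N$, $B\notin\m$ and $W\in\m$. So $\m\Lambda$ is a maximal ideal of $\Lambda$ and $u+s\in(\m\Lambda)^2$. This has two consequences.
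\begin{enumerate}
\item[(i)] If $\m$ also excludes $s_1$, then $s-s_1\in\m^2$. By Lemma \ref{singular} (b), $s\equiv s_1\pmod{\pi^2}$.
\item[(ii)] We have $\partial u+\partial s\in\m\Lambda$. By (\ref{elimination}), $\pi$ divides $P(\partial s)$.
\end{enumerate}
Moreover, by Lemma \ref{singular} (c), at most $C$ maximal ideals above a given $\pi$ can exclude any element.

Let $D$ be a large integer and let $s$ vary in the space $E$ of the elements of $R$ of degree less than $D$. By (i) and (\ref{tail}), the proportion of $E$ which is excluded by ideals with $\deg\pi\leq D/2$ is less than $1/2$.

To treat the ideals with $\deg\pi>D/2$, we divide $E$ into cosets of the subspace $E_0=\{s\in E:\partial s=0\}$. The element $P(\partial s)$ is constant on each coset, and it is zero on at most $\deg P$ of them. Fix one of the other cosets. The degree of $P(\partial s)$ in $T$ is at most $cD$, where $c$ depends only on $P$. So $P(\partial s)$ has at most $2c$ prime factors of degree greater than $D/2$. By (ii), at most $2cC$ ideals with $\deg\pi>D/2$ exclude some element of the coset. By (i), each of them excludes at most one element of $E$. The proportion of $E$ which is excluded in this way is therefore at most
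\[\frac{\deg P}{\#(E/E_0)}+\frac{2cC}{\#E_0},\]
and this tends to $0$ as $D\to\infty$.

For large $D$ there is then an $s$ which is excluded by no maximal ideal. Let $\theta$ be a root of $g_{Ns}$ and let $L=K(\theta)$. By Lemma \ref{regular} and the second property of admissible pairs,
\[\oo_L=\oo_K[\theta]=R[\theta].\]
Since $\disc(g_{Ns})$ is prime to $N$, the extension $L/K$ is separable and unramified at the primes dividing $N$.
\end{proof}

We end with the geometric form of this theorem.

\begin{coroll}
For every smooth irreducible affine curve $X$ over $\F_q$ there exist a smooth irreducible closed curve $Y\subseteq\mathbb A^2_{\F_q}$ and a finite surjective morphism $Y\to X$.
\end{coroll}

\begin{proof}
Since $\F_q$ is perfect, Noether normalization gives a finite separable morphism $X\to\mathbb A^1_{\F_q}$. The coordinate ring of $X$ is then $\oo_K$, where $K$ is the function field of $X$. With $L$ as in Theorem \ref{functionfields}, the curve $Y=\mathrm{Spec}\,\oo_L$ is finite over $X$ and regular, hence smooth. The functions $T$ and $\theta$ embed it as a closed subscheme of the plane.
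\end{proof}

\end{document}
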